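\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,mathtools}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CF}{\mathrm{CF}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\allowdisplaybreaks

\title[Sharp estimates for rough singular integrals]{Sharp Coifman--Fefferman and $A_p$ estimates for rough singular integrals}
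\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider singular integrals whose kernels contain an arbitrary bounded factor that is either homogeneous or radial. The class includes the rough homogeneous singular integrals $T_\Omega$ and the Bochner--Riesz means at the critical index. Our first goal is to find the optimal power of $[w]_{A_\infty}$ in the Coifman--Fefferman inequality. For every $0<p<\infty$, we show that it is $2$ for this class, while for the Bochner--Riesz means it is $1$, up to a logarithm.

Our second goal is to find the optimal powers of $[w]_{A_p}$ in the strong and weak type estimates. The strong type exponent is
$$
\max\{1,\tfrac1{p-1}\}+\tfrac12\min\{1,\tfrac1{p-1}\},
$$
with a logarithmic loss at $p=2$, and the weak type exponent changes form at $p=3/2$ and $p=2$. The strong type bound improves the known estimate for $T_\Omega$ at every $p$. All these exponents for the class are attained by one radial kernel.
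\end{abstract}

\maketitle

\section{Introduction}

Two basic questions are attached to the Coifman--Fefferman inequality \cite{CF}
\begin{equation}\label{eq:CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)},
\end{equation}
where $T$ is a singular integral and $M$ is the Hardy--Littlewood maximal operator: which weights satisfy it, and how does the constant depend on the weight? For Calder\'on--Zygmund operators and $1<p<\infty$, the first question was recently settled by Lerner and Ombrosi \cite{LO}, who proved Muckenhoupt's $C_p$ conjecture. For the same operators the constant is linear in $[w]_{A_\infty}$, and by Hyt\"onen's theorem \cite{HytA2} the norm on $L^p(w)$ is at most a multiple of $[w]_{A_p}^{\max\{1,1/(p-1)\}}$.

The quantitative theory is less complete for kernels without smoothness. The main examples are the operators $T_\Omega$ with kernel $\Omega(z/|z|)|z|^{-n}$, where $\Omega\in L^\infty(\Sb^{n-1})$ has mean zero; the operators of R.~Fefferman \cite{RF}, in which a regular $\Omega$ of mean zero is multiplied by a bounded radial function; and the Bochner--Riesz operator $B$ with multiplier $(1-|\xi|^2)_+^{(n-1)/2}$. Weighted estimates for rough kernels go back to Duoandikoetxea and Rubio de Francia \cite{DR}. Hyt\"onen, Roncal and Tapiola \cite{HRT} proved a quadratic $A_2$ bound for $T_\Omega$. Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} then showed that $T_\Omega$ and $B$ satisfy
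\begin{equation}\label{eq:CCDO}
|\av{Tf,g}|\lesssim s'\sup_{\Sc}\sum_{P\in\Sc}|P|\av{|f|}_P\av{|g|}_{s,P},\qquad 1<s<\infty,
\end{equation}
where the supremum is over sparse collections; see also \cite{Ler,DHL,Wu}. From this, Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR} obtained the bound $[w]_{A_p}^{p'}$ on $L^p(w)$, and the constant $[w]_{A_\infty}^2$ in \eqref{eq:CF} for $p\ge1$. Canto, Li, Roncal and Tapiola \cite{CLRT} proved \eqref{eq:CF} for $T_\Omega$ and $C_q$ weights, $q>\max\{1,p\}$. Up to logarithms, their power of the characteristic is $3$ for $p>1$ and $1+2/p$ for $p\le1$, and they suspected that it is not sharp. The underlying question is how much of the factor $s'$ in \eqref{eq:CCDO} is really present in weighted estimates.

We answer this question for the following class, which contains all three examples.

\begin{defin}\label{def:rough}
Let $n\ge2$. A \emph{rough singular integral} is a convolution operator $T$, bounded on $L^2(\R^n)$, whose kernel equals $K=ab$ away from the origin, where $|\part^\alpha a(z)|\le C_\alpha|z|^{-n-|\alpha|}$ for all $\alpha$, and $b\in L^\infty$ is either homogeneous of degree zero or radial.
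\end{defin}

In particular, every $L^2$-bounded convolution with a radial kernel of size $O(|z|^{-n})$ is allowed. Our first goal is the constant in \eqref{eq:CF}. Let $\CF_p(T,N)$ be the least constant for which \eqref{eq:CF} holds for all $f\in L^\infty_c$ and all weights with $[w]_{A_\infty}\le N$.

\begin{theorem}\label{thm:CF}
There are bounded functions $h_0,h_1$ and rough singular integrals $T_0,T_1$ with kernels $h_0(|z|)|z|^{-n}$ and $h_1(|z|)z_1|z|^{-n-1}$ such that the following hold for every $0<p<\infty$ and all large $N$:
\begin{enumerate}
\item[I)] $\CF_p(T,N)\lesssim N^2$ for every rough singular integral $T$;
\item[II)] $\CF_p(T_0,N)\gtrsim N^2$ and $\CF_p(T_1,N)\gtrsim N^{3/2}$;
\item[III)] $N\lesssim\CF_p(B,N)\lesssim N\log N$.
\end{enumerate}
\end{theorem}

Thus the quadratic bound is optimal in the class, and the linear bound fails already for Fefferman's operators. The operators $T_0$ and $B$ are both radial and both satisfy \eqref{eq:CCDO}, but their exponents differ. Since Canto's characteristic \cite{Canto} satisfies $[w]_{C_q}\le[w]_{A_\infty}$, the lower bounds apply to every $C_q$ as well.

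Our second goal is the dependence on $[w]_{A_p}$. We set
$$
\alpha(p)\coloneqq\begin{cases}\frac1{p-1}+\frac12,&1<p\le2,\\[2pt] 1+\frac1{2(p-1)},&2\le p<\infty,\end{cases}
\qquad
\alpha_*(p)\coloneqq\begin{cases}2,&1<p\le\frac32,\\ 3/p,&\frac32\le p\le2,\\ \alpha(p),&2\le p<\infty.\end{cases}
$$

\begin{theorem}\label{thm:Ap}
Let $1<p<\infty$.
\begin{enumerate}
\item[I)] Suppose that $T$ is a rough singular integral, $w\in A_p$ and $\sigma=w^{1-p'}$. If $p\ne2$, then
\begin{align*}
\|T\|_{L^p(w)\to L^p(w)}&\lesssim[w]_{A_p}^{\frac1p}[w]_{A_\infty}^{\max\{\frac12,\frac1{p'}\}}[\sigma]_{A_\infty}^{\max\{\frac12,\frac1p\}}\lesssim[w]_{A_p}^{\alpha(p)},\\
\|T\|_{L^p(w)\to L^{p,\infty}(w)}&\lesssim[w]_{A_p}^{\alpha_*(p)}.
\end{align*}
If $p=2$, the same bounds hold with an additional factor $\log(e+[w]_{A_2})$.
\item[II)] For the operator $T_0$ and all large $N$,
$$
\sup_{[w]_{A_p}\le N}\|T_0\|_{L^p(w)\to L^p(w)}\gtrsim N^{\alpha(p)},\qquad
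\sup_{[w]_{A_p}\le N}\|T_0\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim N^{\alpha_*(p)}.
$$
\end{enumerate}
\end{theorem}

We have $\alpha(p)<p'$, so part I) improves the strong type bound of \cite{LPRR} for $T_\Omega$ and $B$ at every $p$. Since $\alpha(p)$ is strictly decreasing and $(p-1)\alpha(p)$ is strictly increasing, no case of this bound follows from another one by sharp extrapolation. We emphasize that our examples are rough in the radial variable. We do not determine the optimal exponents for the subclass of the operators $T_\Omega$, and we do not claim that either logarithm above is necessary.

Part I) of both theorems comes from a refinement of \eqref{eq:CCDO}, which says that $s'$ can be replaced by coefficients of size $\sqrt{s'}$ in the quadratic mean. Given a sparse collection $\Sc$, we call $(\tau_P)_{P\in\Sc}$ \emph{$(f,s)$-admissible} if $0\le\tau_P\le s'$ and
\begin{equation}\label{eq:adm}
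\sum_{P\in\Sc,\,P\subset R}\tau_P^2\int_P|f|\le s'\sum_{P\in\Sc,\,P\subset R}\int_P|f|\qquad\text{for every }R\in\Sc.
\end{equation}

\begin{theorem}\label{thm:sparse}
Suppose that $T$ is a rough singular integral, $1<r,s\le2$ and $f,g\in L_c^\infty$. Then $|\av{Tf,g}|\le C_T\sup\Lambda(f,g)$, where
$$
\Lambda(f,g)\coloneqq\sum_{P\in\Sc}|P|\min\big\{\tau_P\av{|f|}_P\av{|g|}_{s,P},\ \tau_P^*\av{|f|}_{r,P}\av{|g|}_P\big\}
$$
and the supremum is over all sparse collections $\Sc$, all $(f,s)$-admissible $(\tau_P)$ and all $(g,r)$-admissible $(\tau_P^*)$.
\end{theorem}

The reason behind \eqref{eq:adm} is that a stopping cube can lose a factor $\tau$ only if it governs about $\tau$ scales, and the mass of $f$ then passes through about $\tau$ further stopping cubes within the next $s'$ scales. The lower bounds rest on the fact that differences of the phases $|x-y|^2$ are linear in $x$. One lattice condition on $x$ can therefore produce resonance at many unrelated scales simultaneously.

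Section \ref{sec:not} contains notation and standard tools. In Section \ref{sec:osc} we prove an oscillation estimate and pass to a dyadic model. Theorem \ref{thm:sparse} is proved in Section \ref{sec:sparse}, and part I) of Theorems \ref{thm:CF} and \ref{thm:Ap} in Section \ref{sec:upper}. Section \ref{sec:BR} gives the upper bound for the Bochner--Riesz means. All lower bounds are proved in Section \ref{sec:ex}.

\section{Notation and definitions}\label{sec:not}

\begin{itemize}
\item We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $n$, $p$ and the operator, but not on weights, functions or the parameters $r,s,N$.
\item We set $\av f_Q=|Q|^{-1}\int_Qf$, $\av{|f|}_{s,Q}=\av{|f|^s}_Q^{1/s}$, $\av f^w_Q=w(Q)^{-1}\int_Qfw$ and $\av{f,g}=\int fg$. Also, $\osc_Qf=\sup_{x,x'\in Q}|f(x)-f(x')|$ and $\kappa_\rho=\rho^{-n}\kappa(\cdot/\rho)$.
\item Dyadic lattices are as in \cite{LN}. The $u$th ancestor of $Q$ is $Q^{(u)}$, and $M^w$ is the dyadic maximal operator with respect to $w\,dx$. It has weak type $(1,1)$ and strong type $(p,p)$ for this measure, uniformly in $w$.
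\item A subcollection $\Sc$ of a dyadic lattice is \emph{sparse} if there are disjoint sets $E_P\subset P$ with $|E_P|\ge\frac12|P|$. We always assume that its side lengths are bounded above.
\end{itemize}

\subsection{Weights}
We use the characteristics
$$
[w]_{A_p}=\sup_Q\av w_Q\av{w^{1-p'}}_Q^{p-1},\quad [w]_{A_1}=\|Mw/w\|_\infty,\quad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(1_Qw).
$$
Recall that $[w]_{A_\infty}\lesssim[w]_{A_p}$ and $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. By \cite{HP}, $\av w_{1+\eta,Q}\le2\av w_Q$ for $\eta=c_n/[w]_{A_\infty}$. Hence, by H\"older's inequality, for each $1<\theta\le2$ there is $s\in(1,\theta)$ with $s'\approx_\theta[w]_{A_\infty}$ such that
\begin{equation}\label{eq:RH}
\av{|\psi|w}_{s,Q}\lesssim_\theta\av w_Q\big(\av{|\psi|^\theta}^w_Q\big)^{1/\theta}\qquad\text{for all $\psi$ and $Q$}.
\end{equation}
We also use the Coifman--Rochberg inequality \cite{CR}
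\begin{equation}\label{eq:CR}
M\big((Mf)^{1-1/N}\big)\le C_nN(Mf)^{1-1/N},\qquad N>1.
\end{equation}

\subsection{Sparse sums}
If $\Sc$ is sparse, then $\sum_{P\in\Sc,P\subset R}w(P)\le2[w]_{A_\infty}w(R)$. By the layer cake formula, for $H\ge0$,
\begin{equation}\label{eq:Carl}
\sum_{P\in\Sc}w(P)\inf_PH\le2[w]_{A_\infty}\int Hw.
\end{equation}
The next estimate is also well known; compare \cite{HL}.

\begin{lemma}\label{lem:test}
If $\Sc$ is sparse, $w\in A_p$, $\sigma=w^{1-p'}$ and $0\le\eps_P\le1$, then
$$
\Big\|\sum_{P\in\Sc}\eps_P\av\sigma_P1_P\Big\|_{L^p(w)}^p\lesssim[w]_{A_p}\sum_{P\in\Sc}\eps_P\sigma(P).
$$
\end{lemma}

\begin{proof}
By \cite[Proposition 2.2]{COV}, the left side is at most a constant times
$$
\sum_P\eps_P\av\sigma_Pw(P)\Big(\frac1{w(P)}\sum_{P'\subset P}\av\sigma_{P'}\av w_{P'}|P'|\Big)^{p-1}.
$$
Put $N=[w]_{A_p}$. We have $\av\sigma\av w\le N^{p'-1}\av w^{2-p'}$, which we use for $p\ge2$, and $\av\sigma\av w\le N\av\sigma^{2-p}$, which we use for $p<2$. Sparseness and Kolmogorov's inequality give $\sum_{P'\subset P}\av v_{P'}^\gamma|P'|\lesssim_\gamma\av v_P^\gamma|P|$ for $0\le\gamma<1$. In both cases the inner sum is $\lesssim(N/\av w_P)^{p'-1}w(P)$, and the claim follows.
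\end{proof}

\section{Oscillation estimates}\label{sec:osc}

The following lemma is a maximal version of Seeger's microlocal estimate \cite{Seeger}, and the proof uses his decomposition.

\begin{lemma}\label{lem:osc}
Let $a$ range over a bounded set of $C^\infty$ functions supported in $\{\frac14\le|z|\le1\}$, and let $b$ range over the functions bounded by $1$ that are radial or homogeneous of degree zero. For $f\in L^2$ and $0<\eps<1$ there is a function $f^\eps$ with $\|f^\eps\|_2\lesssim\eps^{1/8}\|f\|_2$ such that
$$
|\kappa_\rho*f(x')-\kappa_\rho*f(x)|\le f^\eps(x)\qquad\text{whenever }\kappa=ab,\ \rho>0,\ |x'-x|\le\eps\rho.
$$
\end{lemma}

\begin{proof}
We may assume that $\gamma=\eps^{1/4}$ is small. Take a smooth partition of unity $(\omega_\nu)$ on $\Sb^{n-1}$ adapted to $\approx\gamma^{1-n}$ caps of radius $\gamma$ with centers $e_\nu$, and put $\kappa^\nu(z)=\kappa(z)\omega_\nu(z/|z|)$. With $\xi'=\xi/|\xi|$, let $\Gamma_\nu$ be the cone on which $|\xi'\cdot e_\nu|\le2\gamma$ or $\min_\pm|\xi'\pm e_\nu|\le2\gamma$. For all $\alpha$ and $m$,
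\begin{equation}\label{eq:decay}
|\partial^\alpha\widehat{\kappa^\nu}(\xi)|\lesssim_{\alpha,m}(\gamma^2|\xi|)^{-m},\qquad\xi\notin\Gamma_\nu.
\end{equation}
To see this, use polar coordinates and integrate by parts, in the radius if $b$ is homogeneous and on the sphere if $b$ is radial. The relevant derivative of the phase is $\gtrsim\gamma|\xi|$, each derivative of the amplitude costs at most $\gamma^{-1}$, and $b$ is never differentiated.

Let $P_\nu$ be a Fourier multiplier whose symbol $p_\nu$ is homogeneous of degree zero, equals $1$ on $\Gamma_\nu$, is supported in the same cone with $4\gamma$ in place of $2\gamma$, and satisfies $|\partial^\alpha p_\nu|\lesssim(\gamma|\xi|)^{-|\alpha|}$. Since $n\ge2$, we have $\gamma^{n-1}\sum_\nu|p_\nu|^2\lesssim\gamma$. Take $\phi$ with $\hat\phi\in C_c^\infty$ equal to $1$ on the unit ball, set $\mu=\gamma^3$, and write
$$
\kappa=\kappa*\phi_\mu+\sum_\nu P_\nu(\kappa^\nu-\kappa^\nu*\phi_\mu)+R.
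$$
On the support of $\hat R=\sum_\nu(1-p_\nu)(1-\hat\phi(\mu\,\cdot))\widehat{\kappa^\nu}$ we have $\gamma^2|\xi|\ge|\xi|^{1/3}\ge\gamma^{-1}$. Hence \eqref{eq:decay} gives $|R(z)|\lesssim\gamma(1+|z|)^{-n-1}$. Also $|\nabla(\kappa*\phi_\mu)(z)|\lesssim\mu^{-1}(1+|z|)^{-n-1}$. These two terms contribute $O(\gamma Mf(x))$ to the difference.

Let $M_\nu$ be the centered maximal operator over the dilates of a box of length $1$ in the direction $e_\nu$ and width $\gamma$ in the others. By a linear change of variables it is bounded on $L^2$ uniformly. At both $x$ and $x'$, the middle term contributes at most $C\gamma^{n-1}\sum_\nu M_\nu MP_\nu f(x)$. The $L^2$ norm of this function is
$\lesssim(\gamma^{n-1}\sum_\nu\|P_\nu f\|_2^2)^{1/2}\lesssim\gamma^{1/2}\|f\|_2$.
\end{proof}

From now on $\delta=1/8$.

\begin{defin}
A \emph{rough shift} is a finite sum $A=\sum_QA_Q$ of integral operators, indexed by cubes of one dyadic lattice, such that both $(A_Q)$ and the transposes $(A_Q^t)$ satisfy:
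\begin{enumerate}
\item[(a)] the kernel of $A_Q$ is supported in $Q\times Q$ and bounded by $|Q|^{-1}$;
\item[(b)] $A_Q1=0$;
\item[(c)] $\sum_L|L|(\osc_LA_{L^{(u)}}f)^2\le2^{-2\delta u}\|f\|_2^2$ for every $u\ge0$ and every family of disjoint dyadic cubes $L$.
\end{enumerate}
\end{defin}

Subsums of a rough shift are rough shifts. Moreover,
\begin{equation}\label{eq:L2}
\|A\|_{L^2\to L^2}\lesssim1.
\end{equation}
Indeed, let $D_Q^i$ be the sum of the Haar projections of the cubes $L$ with $L^{(i)}=Q$. Then $A_Q=\sum_{i,j\ge0}D_Q^iA_QD_Q^j$ by (b), and $\|D_Q^iA_QD_Q^j\|\le2^{-\delta\max\{i,j\}}$ by (c). For fixed $i$ the projections $D_Q^i$ are mutually orthogonal, so \eqref{eq:L2} follows. We also record that, by (c) and the Cauchy--Schwarz inequality, disjoint cubes $L$ satisfy
\begin{equation}\label{eq:L1osc}
\sum_{L:\,L^{(u)}\subset P}|L|\osc_LA_{L^{(u)}}f\le2^{-\delta u}|P|\,\|f\|_{L^\infty(P)},
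\end{equation}
and likewise for the transposes.

\begin{lemma}\label{lem:model}
Let $T$ be a rough singular integral and $f\in L_c^\infty$. Then $Tf$ is an $L^2_{\rm loc}$ limit of functions $Wf+C_T\sum_{i=1}^{3^n}A^if$, where the $A^i$ are rough shifts and $W$ is a Calder\'on--Zygmund operator with constants depending only on $T$.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be smooth and radial, equal to $1$ for $|z|\le\frac18$ and to $0$ for $|z|\ge\frac14$. Put $\zeta^k=\zeta(2^{-k}\cdot)$ and $K_k=(\zeta^k-\zeta^{k-1})K$. Let $\mathsf K$ be the distributional kernel of $T$. Since $\widehat{\mathsf K}\in L^\infty$, the numbers $\gamma_k=\av{\mathsf K,\zeta^k}$ are bounded and $|\widehat{\zeta^k\mathsf K}(\xi)-\gamma_k|\lesssim\min\{1,2^k|\xi|\}$. Hence
$$
\gamma_{-l-1}f+\sum_{|k|\le l}K_k*f\to Tf\qquad\text{in }L^2_{\rm loc}.
$$
Put $\varphi_k=\zeta^k/\int\zeta^k$, $c_k=\int K_k=\gamma_k-\gamma_{k-1}$ and $K_k^0=K_k-c_k\varphi_k$.

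Let $\Ds$ be a dyadic lattice with side lengths $2^k$. For each $k$, take a smooth partition of unity $(\chi_I)_{\ell(I)=2^k}$ made of translates of a dilate of one function, with $\chi_I$ supported in $2I$. For $Q=3I$ define
$$
A_Qf\coloneqq K_k^0*(\chi_If)-\frac{\av{f,\chi_I}}{|I|}\,K_k^0*\chi_I.
$$
The cubes $3I$ split into $3^n$ dyadic lattices \cite[Theorem 3.1]{LN}, and only finitely many with $|k|\le l$ meet the support of $f$. Up to a constant factor, (a) and (b) are clear. For (c), let $Q=L^{(u)}$ and $x,x'\in L$. The function $A_Qf-K_k*(\chi_If)$ has Lipschitz constant $\lesssim2^{-k}\av{|f|}_Q$. With $\kappa(z)=K_k(z)\chi_I(x-z)$, it follows that
$$
|A_Qf(x')-A_Qf(x)|\le|\kappa*f(x')-\kappa*f(x)|+C2^{-u}Mf(x).
$$
By Lemma \ref{lem:osc} with $\rho=2^{k-2}$ and $\eps=C2^{-u}$, we get $\osc_LA_Qf\lesssim\inf_L(f^\eps+2^{-u}Mf)$; if $\eps\ge1$, the term with $Mf$ suffices. This gives (c). In the transpose, $\chi_I$ stands outside the convolution and the same argument applies.

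What remains is
$$
Wf=\gamma_{-l-1}f+\sum_{|k|\le l}c_k\varphi_k*f+\sum_{|k|\le l}\ \sum_{\ell(I)=2^k}\frac{\av{f,\chi_I}}{|I|}K_k^0*\chi_I.
$$
In both sums the $k$th kernel is supported in $|x-y|\lesssim2^k$, is $O(2^{-kn})$, and has gradient $O(2^{-k(n+1)})$. The first sum is bounded on $L^2$ by summation by parts. In the second, the $k$th kernel has integral zero in each variable, so the Cotlar--Stein lemma applies.
\end{proof}

\section{Sparse domination with variable coefficients}\label{sec:sparse}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Calder\'on--Zygmund operators satisfy the claim with $\tau_P=\tau_P^*=1$, by the usual sparse domination \cite{LN}. By Lemma \ref{lem:model}, it suffices to consider a rough shift $A$. Let $Q_0$ be a common ancestor of its cubes.

Starting from $Q_0$, we define the children of a stopping cube $P$ to be the maximal dyadic $L\subsetneq P$ on which at least one of $|f|,|f|^r,|g|,|g|^s$ has average more than $8$ times its average on $P$. They cover at most half of $P$, so the collection $\Sc$ of all stopping cubes is sparse. On a child, each of the four averages has grown by at most the factor $D=2^{n+3}$. Let $\Sc_j(P)$ be the $j$th stopping generation below $P$, and let $\Cc(P)$ consist of the dyadic cubes in $P$ that are not contained in a child. Then
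$$
\av{Af,g}=\sum_{P\in\Sc}\lambda_P(f,g),\qquad\lambda_P(f,g)\coloneqq\sum_{Q\in\Cc(P)}\av{A_Qf,g}.
$$
We claim that for every integer $1\le j\le s'$,
\begin{equation}\label{eq:corona}
|\lambda_P(f,g)|\lesssim\av{|g|}_{s,P}\Big(j\int_P|f|+e_j(P)\Big),
\end{equation}
where
$$
e_j(P)\coloneqq\sum_{L\in\Sc_j(P)}\ \sum_{u:\,L^{(u)}\in\Cc(P)}2^{-\delta u/(2s')}\int_L|f|.
$$

We may assume that $\av{|f|}_P=\av{|g|}_{s,P}=1$. Let $f_j$ be obtained from $f1_P$ by averaging over each cube of $\Sc_j(P)$, and define $g_1$ similarly. Then $|f_j|\le D^j$, $|g_1|\le D$, and $\av{|f_j|}_Q\le8$ for $Q\in\Cc(P)$. We split
$$
\lambda_P(f,g)=\lambda_P(f_1,g_1)+\lambda_P(f_j-f_1,g_1)+\lambda_P(f_j,g-g_1)+\lambda_P(f-f_j,g).
$$
The first term is $O(|P|)$ by \eqref{eq:L2}. Inside $P$, the functions $f_j-f_1$ and $g-g_1$ are supported on the children $L$, and on each child they have integral zero and $L^1$ norm $O(|L|)$. By \eqref{eq:L1osc}, the second term is $\lesssim\sum_u2^{-\delta u}|P|$. By (a) and \eqref{eq:L1osc}, the third is
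$$
\lesssim\sum_{u\ge1}\ \sum_{L\in\Sc_1(P),\,L^{(u)}\subset P}|L|\osc_LA_{L^{(u)}}f_j\lesssim|P|\sum_{u\ge1}\min\{1,D^j2^{-\delta u}\}\lesssim j|P|.
$$
The fourth term is at most
\begin{equation}\label{eq:fourth}
2\sum_{u\ge1}\ \sum_{L\in\Sc_j(P),\,L^{(u)}\in\Cc(P)}\osc_L(A^t_{L^{(u)}}g)\int_L|f|.
\end{equation}
All these oscillations are $O(1)$ by (a), so the part $u\le4(n+3)s'/\delta$ is $O(e_j(P))$. For larger $u$ we have $D^j\le2^{\delta u/4}$, and we split $g$ at the height $2^{\delta u/2}$. Since $\int_L|f|\le D^j|L|$, the lower part contributes $O(2^{-\delta u/4}|P|)$ to the $u$th term of \eqref{eq:fourth}, by \eqref{eq:L1osc}. For $Q\in\Cc(P)$, the upper part satisfies
$$
\av{|g|1_{\{|g|>2^{\delta u/2}\}}}_Q\le8\cdot2^{-\delta u(s-1)/2}\le8\cdot2^{-\delta u/(2s')},
$$
so by (a) its total contribution is $O(e_j(P))$. This proves \eqref{eq:corona}.

Now put
$$
t_P\coloneqq\min_{1\le j\le s'}\Big(j+\frac{e_j(P)}{\int_P|f|}\Big),
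$$
with $t_P=0$ if $f=0$ on $P$. The choice $j=1$ shows that $t_P\lesssim s'$. If $t_P\ge2$, then $e_j(P)\ge\frac12t_P\int_P|f|$ for every $j\le\min\{s',t_P/2\}$, and there are $\gtrsim t_P$ such $j$. Thus, in all cases,
$$
t_P^2\int_P|f|\lesssim\int_P|f|+\sum_{j\ge1}e_j(P).
$$
We sum over the stopping cubes $P\subset R$. A pair $(L,u)$ determines $P$, and hence $j$, so it occurs at most once. Since $\sum_u2^{-\delta u/(2s')}\lesssim s'$, the numbers $\tau_P=c_nt_P$ are $(f,s)$-admissible for a small $c_n>0$. By \eqref{eq:corona}, $|\lambda_P(f,g)|\lesssim\tau_P|P|\av{|f|}_P\av{|g|}_{s,P}$. The construction of $\Sc$ is symmetric, so the same argument for $A^t$ gives $(\tau_P^*)$ and the second bound for the same quantity $\lambda_P(f,g)$.
\end{proof}

\section{Proof of part I) of Theorems \ref{thm:CF} and \ref{thm:Ap}}\label{sec:upper}

For $p>1$ we fix $1<\theta<\min\{p,p'\}$, and for $p\le1$ we take $\theta=2$. Let $s$ be given by \eqref{eq:RH}. We write $g=\psi w$ and
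$$
\Psi_P\coloneqq(\av{|\psi|^\theta}_P^w)^{1/\theta},\qquad\psi^*\coloneqq(M^w|\psi|^\theta)^{1/\theta}.
$$

\subsection{The Coifman--Fefferman inequality}\label{sub:CF}
Here we only use $\tau_P\le s'\lesssim N$. If $p>1$, then \eqref{eq:RH} and \eqref{eq:Carl} give
$$
\Lambda(f,g)\lesssim N\sum_P\av{|f|}_P\Psi_Pw(P)\lesssim N^2\int Mf\,\psi^*w\lesssim N^2\|Mf\|_{L^p(w)}\|\psi\|_{L^{p'}(w)},
$$
and the claim follows by duality. If $p\le1$ and $|g|\le(Mf)^{p-1}w$, then $\av{|g|}_{s,P}\lesssim\av{|f|}_P^{p-1}\av w_P$, so $\Lambda(f,g)\lesssim N^2\int(Mf)^pw$. Taking the supremum over such $g$ and using H\"older's inequality,
$$
\int|Tf|^pw\le\Big(\int|Tf|(Mf)^{p-1}w\Big)^p\Big(\int(Mf)^pw\Big)^{1-p}\lesssim N^{2p}\int(Mf)^pw.
$$
For a Calder\'on--Zygmund operator $\tau_P=1$, and the same proof gives the classical linear bound.

\subsection{The strong type estimate}
Let $r$ be given by \eqref{eq:RH} for $\sigma$. Write $f=\phi\sigma$, define $\Phi_P$ and $\phi^*$ from $(\phi,\sigma)$ as above, and assume that $\|\phi\|_{L^p(\sigma)}=\|\psi\|_{L^{p'}(w)}=1$.

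We use parallel stopping cubes, as in \cite{HytRC}. Let $\mathcal F\subset\Sc$ contain the maximal cubes of $\Sc$ and, with each $F$, the maximal $P\subset F$ in $\Sc$ with $\Phi_P>2\Phi_F$. Let $F(P)$ be the smallest cube of $\mathcal F$ containing $P$. Define $\mathcal G$ and $G(P)$ in the same way from $\Psi$. Since $\sum_F\Phi_F^p1_F\lesssim(\phi^*)^p$, and similarly for $\mathcal G$,
\begin{equation}\label{eq:princ}
\sum_{F\in\mathcal F}\Phi_F^p\sigma(F)\lesssim1,\qquad\sum_{G\in\mathcal G}\Psi_G^{p'}w(G)\lesssim1.
\end{equation}
By \eqref{eq:Carl} and \eqref{eq:princ},
$$
\sum_{P\in\Sc}\Phi_{F(P)}^{p-1}\int_P|f|\le2\sum_F\Phi_F^p\sum_{P\subset F}\sigma(P)\lesssim[\sigma]_{A_\infty}.
$$
The number $\Phi_{F(P)}$ does not decrease when $P$ shrinks. So by the layer cake formula we may insert the factor $\Phi_{F(P)}^{p-1}$ on both sides of \eqref{eq:adm}. For every $\lambda>0$ this gives
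\begin{equation}\label{eq:level}
\sum_{P:\,\tau_P\ge\lambda}\Phi_{F(P)}^{p-1}\int_P|f|\lesssim[\sigma]_{A_\infty}\min\{1,s'/\lambda^2\}.
\end{equation}

Consider first the cubes with $G(P)\subset F(P)$, and use the first entry of the minimum in $\Lambda$. For $\lambda\in2^\Z$, let $\Sc_{F,\lambda}$ consist of those with $F(P)=F$ and $\lambda\le\tau_P<2\lambda$. On such a cube, $\Psi_P\le2\Psi^F$, where $\Psi^F\coloneqq\sup\{\Psi_G1_G:G\in\mathcal G,\ F(G)=F\}$. By \eqref{eq:princ}, $\sum_F\|\Psi^F\|_{L^{p'}(w)}^{p'}\lesssim1$. Hence \eqref{eq:RH}, H\"older's inequality and Lemma \ref{lem:test} with $\eps_P=\av{|f|}_P/(2\Phi_F\av\sigma_P)$ bound the contribution of $\lambda$ by
$$
C\lambda\Big(\sum_F\Big\|\sum_{P\in\Sc_{F,\lambda}}\av{|f|}_P1_P\Big\|_{L^p(w)}^p\Big)^{\frac1p}
\lesssim\lambda\Big([w]_{A_p}\sum_{P:\,\tau_P\ge\lambda}\Phi_{F(P)}^{p-1}\int_P|f|\Big)^{\frac1p}.
$$
We apply \eqref{eq:level} and note that
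$$
\sum_{\lambda\in2^\Z,\,\lambda\le s'}\lambda\min\{1,s'/\lambda^2\}^{1/p}\lesssim
\begin{cases}(s')^{1/2},&p<2,\\(s')^{1/2}\log s',&p=2,\\(s')^{1/p'},&p>2.\end{cases}
$$
For $p\ne2$ these cubes therefore contribute $\lesssim[w]_{A_p}^{1/p}[\sigma]_{A_\infty}^{1/p}[w]_{A_\infty}^{\max\{1/2,1/p'\}}$. For the cubes with $F(P)\subsetneq G(P)$ we use the second entry of the minimum. By symmetry they contribute $\lesssim[w]_{A_p}^{1/p}[w]_{A_\infty}^{1/p'}[\sigma]_{A_\infty}^{\max\{1/2,1/p\}}$. For $p=2$ both bounds acquire a logarithm. This proves the strong type estimate.

\subsection{The weak type estimate}
Only $p<2$ remains. Let $\|\phi\|_{L^p(\sigma)}=1$ and $|\psi|=1_E$, where $E$ is a bounded set on which $w$ is bounded. It suffices to show that $\Lambda(f,g)\lesssim[w]_{A_p}^{\alpha_*(p)}w(E)^{1/p'}$. Put $\psi_P=w(E\cap P)/w(P)$ and $\mu_P=\min\{s',\tau_P^*\}$. Using both entries of the minimum,
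\begin{equation}\label{eq:weak}
\Lambda(f,g)\lesssim\sum_P\mu_P\psi_P^{1/\theta}\Phi_P\av w_P\sigma(P).
\end{equation}
Let $\Sc^{i,\lambda}$ consist of the cubes with $2^{-i-1}<\psi_P\le2^{-i}$ and $\lambda\le\mu_P<2\lambda$. Let $V_i$ be the union of the maximal $R\in\Sc$ with $\psi_R>2^{-i-1}$. The weak type of $M^w$ gives $w(V_i)\le2^{i+1}w(E)$ and $\int_{V_i}(M^w1_E)w\lesssim(i+1)w(E)$. We apply \eqref{eq:Carl} and the admissibility of $\tau^*$ inside these cubes $R$, and obtain
$$
\sum_{P\in\Sc^{i,\lambda}}w(P)\le2^{i+1}\sum_{P\in\Sc^{i,\lambda}}\int_P|g|\lesssim(i+1)2^i[w]_{A_\infty}\min\{1,r'/\lambda^2\}\,w(E).
$$
The contribution of $\Sc^{i,\lambda}$ to \eqref{eq:weak} is at most
$$
2\lambda2^{-i/\theta}\|\phi^*\|_{L^p(\sigma)}\Big\|\sum_{P\in\Sc^{i,\lambda}}\av w_P1_P\Big\|_{L^{p'}(\sigma)}\lesssim\lambda2^{-i/\theta}[w]_{A_p}^{\frac1p}\Big(\sum_{P\in\Sc^{i,\lambda}}w(P)\Big)^{\frac1{p'}},
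$$
by Lemma \ref{lem:test} for $\sigma\in A_{p'}$. The sum over $i$ converges because $\theta<p'$. Put $N=[w]_{A_p}$, so that $\lambda\le s'\lesssim N$ and $r'\lesssim N^{1/(p-1)}$. Since $p'>2$, the terms grow geometrically in $\lambda$, and
$$
\Lambda(f,g)\lesssim N^2\min\{1,N^{\frac1{p-1}-2}\}^{\frac1{p'}}w(E)^{\frac1{p'}}=\min\{N^2,N^{3/p}\}\,w(E)^{\frac1{p'}}.
$$

\section{Bochner--Riesz means}\label{sec:BR}

For $|z|\ge1$, the kernel of $B$ equals $\sum_\pm e^{\pm2\pi i|z|}a_\pm(z)$, where $a_\pm$ are symbols of order $-n$. The phases $|x-y|$ at well separated scales have very different curvatures, and this makes the corresponding pieces of $Bf$ almost independent.

Let $A$ be one of the rough shifts constructed for $B$ in Lemma \ref{lem:model}. Given a dyadic cube $F$, we now call \emph{children} of $F$ the maximal $L\subset F$ with $\av{|f|}_L>2\av{|f|}_F$. Let $\Cc$ consist of the cubes in $F$ that are not contained in a child, and put $U_F=\sum_{Q\in\Cc}A_Qf$.

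\begin{proposition}\label{prop:BR}
For every $q\ge2$ we have $\av{|U_F|}_{q,F}\lesssim q\log q\,\av{|f|}_F$.
\end{proposition}

\begin{proof}
We may assume that $\av{|f|}_F=1$ and that $q$ is a large even integer. Norms and $\E$ refer to the measure $dx/|F|$ on $F$. Put $u_0=\lceil30\log_2q\rceil$ and $k_1=2\lceil C_1q\log q\rceil$, with $C_1$ large.

\textbf{Step 1: reductions.} Write $f1_F=f_1+\sum_Lb_L$, where $b_L=(f-\av f_L)1_L$ and $|f_1|\lesssim1$. Theorem \ref{thm:sparse} was proved for rough shifts. With $r=2$ it gives $|\av{\sum_\Cc A_Qf_1,g}|\lesssim\int_FM(1_Fg)$, so $f_1$ contributes $O(q)$. Next, let
$$
Z_u=\sum_{L^{(u)}\subset F}A_{L^{(u)}}b_L,\qquad Y_u=\sum_{L^{(u)}\subset F}2^{-nu}1_{L^{(u)}}.
$$
Then $|Z_u|\lesssim Y_u$ and $\int Y_u|g|\le\int_FM(1_Fg)$, so $\|Y_u\|_{3q}\lesssim q$. Also $\|Z_u\|_2\lesssim2^{-\delta u}$ by (c) and duality. By interpolation, $\|Z_u\|_q\lesssim q2^{-\delta u/q}$. Hence the terms with $u\le u_0$ or $u>q^2$ contribute $O(q\log q)$.

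We are left with $\sum_QA_Qb^Q$, where $b^Q$ is the sum of the $b_L$ with $Q=L^{(u)}$ for some $u_0<u\le q^2$. Put $\beta_Q=C\av{|b^Q|}_Q$, with $C$ a large constant, and $\beta=1+\sum_Q\beta_Q1_Q$. Then
\begin{equation}\label{eq:beta}
\beta_Q\lesssim1,\qquad\|\beta\|_{3q}\lesssim q^3.
\end{equation}
Write $Q=3I$ with $\ell(I)=2^k$. The cubes with $k\le k_1$ contribute $O(k_1)$ pointwise. For $k>k_1$, integration by parts shows that $c_k$ and $K_k*\chi_I$ are $O(2^{-k})$. Thus, up to a bounded total error, we may replace $A_Qb^Q$ by a sum of boundedly many functions of the form
$$
H_Q(x)=\int e^{\pm2\pi i|x-y|}a_k(x-y)\chi_I(y)b^Q(y)\,dy.
$$
Here $a_k$ is supported in the part of $\{|z|\approx2^k\}$ in a fixed narrow cone, $|\partial^\alpha a_k|\lesssim2^{-k(n+|\alpha|)}$, and $H_Q$ is supported in $Q$. From now on we keep only the cubes with $k>k_1$ and $k$ in one residue class modulo $2u_0$. It suffices to show that $\|\sum_QH_Q\|_q\lesssim q$.

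Expand $|H_Q|^2$ as an integral over $(y,y')$, and let $O_Q$ be the part where $|y-y'|>2^{k-u_0}$. It is real. The integral of $|b^Q|$ over a ball of radius $2^{k-u_0}$ is $O(2^{n(k-u_0)})$, so
\begin{equation}\label{eq:offdiag}
|H_Q|^2\le2^{-u_0}C\beta_Q1_Q+O_Q.
\end{equation}
Let $(X_Q)$ denote any one of the three families $(\operatorname{Re}H_Q)$, $(\operatorname{Im}H_Q)$, $(O_Q)$. Then $|X_Q|\le\beta_Q1_Q$.

\textbf{Step 2: almost independence.} Partition $F$ into dyadic cubes $R$ of side length $\approx2^{k_1/2}$. On each $R$ set
$$
\Delta\coloneqq\sum_X\sum_J\Big|\Big\langle\prod_{Q\in J}X_Q\Big\rangle_R\Big|,
$$
where $J$ runs over the non-empty sets of at most $q$ of our cubes that contain $R$. We claim that
\begin{equation}\label{eq:Delta}
\E(\beta^q\Delta)\le q^{-20q}.
\end{equation}

Fix a chain $J$ whose smallest cube $Q_J$ has scale $k_0$, and fix the integration variables $y,y'$ in each factor. We obtain a function $e^{2\pi i\Theta}\omega$, where $\Theta$ is a sum over $J$ of phases $\pm|x-y|$ or $\pm(|x-y|-|x-y'|)$. After normalization, $|\omega|\le C^q$ and $|\nabla\omega|\le C^q2^{-k_0}$. The Hessian of $|z|$ is $\mathsf H(z)=|z|^{-1}(\mathrm{Id}-|z|^{-2}z\otimes z)$. Its trace determines $|z|$, and then $\mathsf H(z)$ determines $\pm z/|z|$. Hence $\|\mathsf H(z)-\mathsf H(\tilde z)\|\gtrsim2^{-2k}|z-\tilde z|$ on the support of $a_k$. On the support of $\omega$, the phase of $Q_J$ therefore has Hessian of norm $\gtrsim2^{-k_0-u_0}$, while all the others together contribute $O(2^{-k_0-2u_0})$. The third derivatives of $\Theta$ are $O(2^{-2k_0})$.

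Divide $Q_J$ into dyadic cubes $V$ of side length $\approx c2^{k_0-u_0}$ with $c$ small. If $V$ meets the support of $\omega$, then one fixed second derivative of $\Theta$ has size $\gtrsim2^{-k_0-u_0}$ throughout $V$. Consequently,
$$
|\{x\in V:|\nabla\Theta|\le\lambda\}|\lesssim2^{2u_0}\lambda|V|,\qquad\lambda=2^{-k_1/4}.
$$
On a cube $R\subset V$, the gradient varies by $O(2^{-k_1/2})$. So either $R$ lies in this sublevel set, or one fixed first derivative is $\gtrsim\lambda$ in size on $R$. In the latter case one integration by parts gives $|\av{e^{2\pi i\Theta}\omega}_R|\lesssim C^q\lambda$. Integrating in $y,y'$ and summing over $J$, we get
$$
\E\Delta\le C^q2^{2u_0-k_1/4}\sum_J\frac{|Q_J|}{|F|}\prod_{Q\in J}\beta_Q\le C^q2^{2u_0-k_1/4}\,\E\beta^q.
$$
Since $\Delta\le3\beta^q$, we have $\E(\beta^q\Delta)\le(3\,\E\beta^{3q}\,\E\Delta)^{1/2}$. Now \eqref{eq:Delta} follows from \eqref{eq:beta} if $C_1$ is large enough.

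\textbf{Step 3: cubes with $\beta_Q\le q^{-3}$.} Fix $R$ and sum over these cubes $Q\supset R$. For $x\in R$, let $\xi_Q\in\{\pm\beta_Q\}$ be independent random variables with means $X_Q(x)$. By Jensen's inequality, $(\sum X_Q(x))^q\le\E_\xi(\sum\xi_Q)^q$. Expand the last power. The terms in which all multiplicities are even add up to at most $(q\sum\beta_Q^2)^{q/2}$, by Khinchin's inequality. The terms whose set of cubes with odd multiplicity is $J\ne\emptyset$ add up to $\prod_{Q\in J}X_Q(x)$ times a coefficient that is constant on $R$ and at most $q^q\beta^q$. Therefore
$$
\Big\langle\Big(\sum X_Q\Big)^q\Big\rangle_R\le(q^{-2}\beta)^{q/2}+q^q\beta^q\Delta.
$$
By \eqref{eq:beta} and \eqref{eq:Delta}, these cubes contribute $O(\sqrt q)$.

\textbf{Step 4: cubes with $\beta_Q>q^{-3}$.} At most $q^3\beta(x)$ of these contain $x$. Hence their sum satisfies $\sum|H_Q|\lesssim q^{-3}\beta+Z$, where $Z(x)$ is the number of cubes with $|H_Q(x)|>q^{-6}$. By \eqref{eq:offdiag},
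$$
\binom Zq\le q^{12q}\sum_{|J|=q}\prod_{Q\in J}\big(2^{-u_0}C\beta_Q1_Q+O_Q\big).
$$
We expand the products and average over $R$. The result is at most $q^{12q}((C2^{-u_0}\beta)^q+\beta^q\Delta)$. Thus $\E\binom Zq\lesssim1$. Since $(Z/q)^q\le1+\binom Zq$, we obtain $\|Z\|_q\lesssim q$.
\end{proof}

\begin{proof}[Proof of the upper bound in part III) of Theorem \ref{thm:CF}]
By Lemma \ref{lem:model}, Fatou's lemma and the last sentence of Subsection \ref{sub:CF}, it suffices to consider $A$. Start from a common ancestor of its cubes and take children repeatedly. Then $Af=\sum_FU_F$, and $\sum_F\av{|f|}_F^\gamma1_F\lesssim_\gamma(Mf)^\gamma$ for $\gamma>0$. Proposition \ref{prop:BR} with $q=s'\lesssim N$, H\"older's inequality and \eqref{eq:RH} give
$$
\int|U_F\psi|w\lesssim N\log N\,\av{|f|}_F\Psi_Fw(F).
$$
If $p>1$, we sum over $F$ and get $\int|Af\,\psi|w\lesssim N\log N\int Mf\,\psi^*w$, which suffices. If $p\le1$, we take $\psi=1$ and use Jensen's inequality:
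\[
\int|Af|^pw\le\sum_F\int|U_F|^pw\lesssim(N\log N)^p\sum_F\av{|f|}_F^pw(F)\lesssim(N\log N)^p\int(Mf)^pw.\qedhere
\]
\end{proof}

\section{Resonant kernels and the lower bounds}\label{sec:ex}

\subsection{The construction}
Let $Q_0=[0,1)^n$. As in Falconer's example for distance sets \cite{Fal}, we use that squared distances between lattice points lie in an arithmetic progression. The point of the next proposition is that $m$ generations of $t$ scales each can share one lattice condition, so that the cost in the measure of $E$ is $2^{-C(m+t)}$ rather than $2^{-Cmt}$.

\begin{proposition}\label{prop:ex}
For all integers $t\ge t_0(n)$ and $m,\nu\ge1$ there exist a set $E\subset Q_0$, a union $O$ of disjoint open cubes $W\subset Q_0$, a function $f\ge0$ supported in $O$, and a function $h$ with compact support in $(0,1]$, such that:
\begin{enumerate}
\item[i)] $|h|\le2$, $\int_0^1h\frac{dr}r=0$ and $\sup_{a<b}|\int_a^bh\frac{dr}r|\le C$;
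\item[ii)] $\int h(|x-z|)|x-z|^{-n}f(z)\,dz\gtrsim\nu mt$ for $x\in E$;
\item[iii)] $|E|\ge2^{-C\nu(m+t)}$ and $\|f\|_\infty\le2^{Cmt}$;
\item[iv)] $Mf\lesssim1$ outside $O$, and each $W$ satisfies $\int_Wf\approx|W|$ and $\dist(W,E)\gtrsim\ell(W)$;
\item[v)] if $\nu=1$, then $M1_E\le C^m|E|$ on $O$.
\end{enumerate}
All constants depend only on $n$.
\end{proposition}

\begin{proof}
Let $\eps\le1/(100n)$ be a power of $2$, to be fixed depending only on $n$, and let $J=\nu m$.

\textbf{The sets.} We define families $\Qc_j$ of standard dyadic cubes of side length $\ell_j$, with union $F_j$, starting from $\Qc_0=\{Q_0\}$. For $1\le j\le J$, divide each cube of $\Qc_{j-1}$ into \emph{cells} of side length $d_j=2^{-t}\ell_{j-1}$. Let $X_j$ be the set of their centers. From each cell, put in $\Qc_j$ the subcube at its lowest corner with side length
$$
\ell_j=\eps d_j\quad\text{if }m\nmid j,\qquad\ell_j=\eps2^{-t}d_j\quad\text{if }m\mid j.
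$$
Thus $|F_J|=\eps^{nJ}2^{-nt\nu}$. Let $\rho_j=d_{j^*}$, where $j^*$ is the least multiple of $m$ with $j^*\ge j$. Then $d_j\in\rho_j\Z$ and
\begin{equation}\label{eq:lattice}
F_J\subset\rho_j\Z^n+[0,\eps2^{-t}\rho_j)^n.
\end{equation}
Put $\vartheta=(\eps2^{-t})^m$, so that $\vartheta d_j\le\eps2^{-t}\rho_j$. For $y\in X_j$, let $W_y$ and $V_y$ be the open cubes centered at $y$ with side lengths $d_j/2$ and $\vartheta d_j$. We set
$$
O=\bigcup_{j}\bigcup_{y\in X_j}W_y,\qquad f=\sum_{j=1}^Jf_j,\qquad f_j=\vartheta^{-n}\sum_{y\in X_j}1_{V_y}.
$$
We have $\dist(W_y,F_j)\ge d_j/8$, and in particular the cubes $W_y$ are disjoint. If a cube $R$ contains a point outside $O$ and meets $V_y$, then $W_y\subset CR$. Hence $\av f_R\lesssim1$. This proves iv) for any $E\subset F_J$.

\textbf{The resonance.} Put $L_j=1/(d_j\rho_j)$. Let $Q\in\Qc_{j-1}$, $x\in F_J\cap Q$ and $y,y^*\in X_j\cap Q$. Then
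\begin{equation}\label{eq:linear}
|x-y|^2-|x-y^*|^2=(y-y^*)\cdot(y+y^*-2x).
\end{equation}
Here $y\pm y^*\in d_j\Z^n$ and $|y-y^*|\le\sqrt n\,2^td_j$. By \eqref{eq:lattice}, $L_j$ times \eqref{eq:linear} is within $2n\eps$ of an integer. Replacing $y$ by a point of $V_y$ changes $L_j|x-y|^2$ by at most $2n\eps$ more.

Fix one point $y^*$ in each $Q$. Each $x\in F_J$ then determines $J$ phases $L_j|x-y^*|^2\in\R/\Z$. We divide $\R/\Z$ into $100$ equal arcs and apply the pigeonhole principle. This gives $E\subset F_J$ with $|E|\ge100^{-J}|F_J|$ and numbers $\alpha_j$ such that
\begin{equation}\label{eq:res}
\dist(L_j|x-z|^2-\alpha_j,\Z)\le\tfrac1{20}
\end{equation}
whenever $x\in E$ and $z\in\operatorname{supp}f_j$ lie in the same cube of $\Qc_{j-1}$. Now iii) is clear. If $\nu=1$, a cube that meets both $O$ and $E$ has side length $\gtrsim d_J$, so \eqref{eq:lattice} gives $M1_E\lesssim2^{-nt}\le C^m|E|$ on $O$. This is v).

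\textbf{The kernel.} The intervals $I_j=[d_j,\ell_{j-1}]$ are disjoint. We define
$$
h(r)=\cos2\pi(L_jr^2-\alpha_j)-c_j\quad\text{on }I_j,
$$
and $h=0$ elsewhere, with $c_j$ chosen so that $\int_{I_j}h\frac{dr}r=0$. Since $L_jr^2\ge1$ on $I_j$, the substitution $v=L_jr^2$ shows that the integral of the cosine against $dr/r$ over any subinterval is $O(1)$. Thus $c_j=O(1/t)$, and i) holds. For large $t$, \eqref{eq:res} and $|x-z|\in I_j$ imply $h(|x-z|)\ge\frac12$.

Let $x\in E\cap Q$ with $Q\in\Qc_{j-1}$, and consider the points $z$ with $|x-z|\in I_j$. The supports of $f_i$, $i<j$, and the other cubes of $\Qc_{j-1}$ are at distance more than $\ell_{j-1}$ from $x$. Hence only the functions $f_i1_Q$ with $i\ge j$ contribute. In each cell of $Q$, the integral of $f_j$ is $d_j^n$ and that of $\sum_{i>j}f_i$ is at most $2\eps d_j^n$. For $R\ge d_j$, the annulus $R\le|x-z|\le2R$ meets $\lesssim(R/d_j)^n$ of these cells. It contains $\gtrsim(R/d_j)^n$ of them for $t-O(1)$ dyadic values of $R\in I_j$. Therefore
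\begin{equation}\label{eq:gain}
\int_{|x-z|\in I_j}\frac{h(|x-z|)}{|x-z|^n}f(z)\,dz\ge c_nt-C_n\eps t,
\end{equation}
with constants independent of $\eps$. We fix $\eps\le c_n/(2C_n)$ and sum over $j$ to get ii).
\end{proof}

There are countably many triples $(t,m,\nu)$. For each one, take a compact interval in $(0,\infty)$ containing the support of $h$ and all distances between $E$ and $O$. Dilate the examples so that these intervals become disjoint, lie in $(1,\infty)$ and tend to infinity. Let $h_0$ be the sum of the dilated functions $h$. The Fourier transform $\hat\omega$ of the surface measure on $\Sb^{n-1}$ is smooth and $O(|\xi|^{-1/2})$. Hence, by i), the integrals $\int_0^bh_0(r)\hat\omega(r\xi)\frac{dr}r$ are bounded uniformly in $b$ and $\xi$. So $h_0(|z|)|z|^{-n}$ is the kernel of a rough singular integral $T_0$. The quantities that we estimate below are dilation invariant, and we may therefore assume in each example that $T_0f\gtrsim\nu mt$ on $E$.

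The next variant uses the phase to read off the sign of $x_1-z_1$.

\begin{proposition}\label{prop:Feff}
For every large integer $t$ there are $E\subset Q_0$, a bounded $f\ge0$ supported in $Q_0$ at positive distance from $E$, and $h$ with $|h|\le1$ and compact support in $(0,1]$, such that $|E|\ge2^{-Ct^2}$ and, on $E$,
$$
Mf\lesssim1,\qquad\int h(|x-z|)\frac{x_1-z_1}{|x-z|^{n+1}}f(z)\,dz\gtrsim t^3.
$$
\end{proposition}

\begin{proof}
We use $J=t^2$ generations as above, now with $\ell_j=\eps d_j$ for $j<J$ and $\ell_J=2^{-10t^2}d_J$. Group them into $t$ consecutive blocks of $t$ generations. If $j^*$ is the last generation in the block of $j$, put $L_j=4/(d_{j^*}d_J)$. The centers belonging to this block lie in $\frac12d_{j^*}\Z^n$, and $\ell_{j^*-t}\le2^{2t^2}d_{j^*}$. By \eqref{eq:linear}, for $x\in F_J$ the phases $L_j|x-y|^2$ agree modulo $1$, up to an error $2^{-2t}$, for all these centers $y$ in the cube of $\Qc_{j^*-t}$ containing $x$. We apply the pigeonhole principle once per block, with $2^{2t}$ arcs. We get $E\subset F_J$ with $|E|\ge2^{-2t^2}|F_J|\ge2^{-Ct^2}$, and numbers $\alpha_j$ with
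$$
\dist(L_j|x-y|^2-\alpha_j,\Z)\le2^{1-2t}
$$
whenever $x\in E$ and $y\in X_j$ lie in the same cube of $\Qc_{j-1}$.

Move each $y\in X_j$ to $\tilde y=y-\eta_je_1$, where $\eta_j=1/(8L_j\ell_{j-1})\le2^{-t}d_j$. Then
$$
L_j|x-\tilde y|^2=L_j|x-y|^2+L_j\eta_j^2+\frac{x_1-y_1}{4\ell_{j-1}},
$$
and the last term has absolute value between $2^{-t-4}$ and $\frac14$. Put $h(r)=\sgn\sin2\pi(L_jr^2-\alpha_j-L_j\eta_j^2)$ on $I_j$, and let $f_j$ spread the mass $d_j^n$ over a sufficiently small cube around each $\tilde y$. If $x\in E$ and $z\in\operatorname{supp}f_j$ lie in the same cube of $\Qc_{j-1}$ and $|x-z|\in I_j$, then $h(|x-z|)=\sgn(x_1-z_1)$. The kernel is then $|x_1-z_1||x-z|^{-n-1}$, and the count leading to \eqref{eq:gain} gives a contribution $\gtrsim t$ from each of the $t^2$ generations. The bound for $Mf$ is proved as before.
\end{proof}

Placing these examples at disjoint ranges of radii defines $h_1$. The operator $T_1$ is bounded on $L^2$ by \cite{RF}.

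\subsection{The weights}
Suppose that $E\subset Q_0$ and $|E|\ge2^{-CN}$. We set
$$
U\coloneqq N1_E+(M1_E)^{1-1/N}.
$$
By \eqref{eq:CR}, $[U]_{A_1}\lesssim N$. On $3Q_0\setminus E$ we have $M1_E\gtrsim|E|$ and hence $U\approx M1_E$. The weak type $(1,1)$ of $M$ shows that, for $\lambda\ge1$,
\begin{equation}\label{eq:log}
\int_GM1_E\lesssim\lambda|E|\qquad\text{if $G\subset3Q_0$ and $M1_E\le2^{C\lambda}|E|$ on $G$}.
\end{equation}
In particular, $\int_{3Q_0}U\lesssim N|E|$.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:CF}]
Suppose in addition that $f$ is supported in $Q_0$, and that $Mf\lesssim1$ and $|Tf|\ge\lambda$ on $E$. Let $w=U(1+Mf)^{-p}$. By \eqref{eq:CR}, $(1+Mf)^{1/2}$ has bounded $A_1$ characteristic. Hence $[w]_{A_\infty}\lesssim[w]_{A_{1+2p}}\lesssim N$. We have $w(E)\gtrsim N|E|$ and, for $N\ge2/p$,
$$
\int(Mf)^pw\lesssim\int_{3Q_0}U+|E|\int_{|x|\ge1}|x|^{-np-n+n/N}dx\lesssim N|E|.
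$$
Thus $\CF_p(T,CN)\gtrsim\lambda$.

For $T_0$ we take $t=m\approx N$ and $\nu=1$, which gives $\lambda\approx N^2$. For $T_1$ we take $t\approx\sqrt N$, which gives $\lambda\approx N^{3/2}$. For $B$, with kernel $K$, let $f=1_{\{|z|\le2^N\}}\sgn K$. Then $Bf(0)\approx N$, and $|\nabla Bf|\lesssim N$ on the unit ball because $|\nabla K(z)|\lesssim(1+|z|)^{-n}$. Hence $Bf\gtrsim N$ on a ball of fixed radius. After a dilation and a translation, we obtain $\lambda\approx N$.
\end{proof}

\begin{proof}[Proof of part II) of Theorem \ref{thm:Ap}]
We apply Proposition \ref{prop:ex} with parameters satisfying
\begin{equation}\label{eq:param}
\nu(m+t)\lesssim N,\qquad S\coloneqq mt\lesssim N^{1/(p-1)},
\end{equation}
and we set
$$
V\coloneqq1+f+S^{-1}(Mf)^{1-1/S},\qquad w\coloneqq UV^{1-p}.
$$
Since $Mf\le2^{CS}$, \eqref{eq:CR} gives $MV\lesssim1+(Mf)^{1-1/S}$. Therefore $[V]_{A_1}\lesssim S$, and $MV\lesssim1$ outside $O$. Every cube $R$ satisfies
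$$
\av w_R\av{w^{1-p'}}_R^{p-1}\le\frac{\av U_R}{\operatorname{ess\,inf}_RU}\Big(\frac{\av V_R}{\operatorname{ess\,inf}_RV}\Big)^{p-1}.
$$
The two factors are $O(N)$ and $O(S^{p-1})$, but they are never large together. If $R\not\subset O$, the second is $O(1)$. If $R\subset O$, then $R$ lies in one cube $W$, on which $U$ is comparable to a constant by iv), so the first is $O(1)$. Thus $[w]_{A_p}\lesssim N$.

We have $w(E)\gtrsim N|E|$. Since $V\ge f$, iv) gives $\int f^pw\le\int fU\lesssim\int_OM1_E$. Hence
\begin{equation}\label{eq:lower}
\|T_0\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim\nu mt\,\Big(\frac{N|E|}{\int_OM1_E}\Big)^{1/p}.
\end{equation}

\textbf{Case 1: $p\ge2$.} Take $m=t\approx N^{1/(2(p-1))}$ and $\nu\approx N/t$. Then \eqref{eq:param} holds. By \eqref{eq:log} with $\lambda=N$, the right side of \eqref{eq:lower} is $\gtrsim Nt\approx N^{\alpha(p)}$. This proves both lower bounds.

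\textbf{Case 2: $1<p<2$.} The operator $T_0$ is symmetric and $\alpha(p)=\alpha(p')/(p-1)$, so the strong type bound follows from Case 1 by duality. For the weak type, take $\nu=1$, $t\approx N$ and $m\approx\min\{N,N^{\frac1{p-1}-1}\}$. Again \eqref{eq:param} holds. By v) and \eqref{eq:log}, $\int_OM1_E\lesssim m|E|$. The right side of \eqref{eq:lower} is therefore at least a constant times
$$
N^{1+1/p}m^{1/p'}\approx\min\{N^2,N^{3/p}\}=N^{\alpha_*(p)}.
$$
Replacing $N$ by a small multiple of $N$ completes the proof.
\end{proof}

\end{document}
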